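\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\title{\textbf{Randomization in online joint replenishment}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the joint replenishment problem, a supplier pays a fixed cost for every order and a further cost for every item in it, while unserved customers accumulate waiting costs. This paper studies randomized policies for a supplier who does not know future demand. We show that their best competitive ratio lies between $2$ and $1/(1-\Omega)<2.311$, where $\Omega e^{\Omega}=1$. The previous bounds were $e/(e-1)\approx1.582$ and $3$. The upper bound allows arbitrary continuous waiting costs that grow without bound, and the lower bound needs only linear ones. The policy randomizes both the size and the timing of its orders.
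\end{abstract}

\noindent Keywords: Joint Replenishment, Online Algorithms, Randomization, Inventory.\\
JEL codes: C44, C61, D81.

\section{Introduction}

Many goods are delivered in batches because part of the delivery cost is shared. A warehouse pays once for a truck and then separately for each product that it loads. A network pays once for a trunk line and then for each branch that it reaches. The standard model of these situations is the joint replenishment problem. In its online version, requests arrive over time, and a policy is judged by its \emph{competitive ratio}: the worst-case ratio of its cost to that of a supplier who knows all requests in advance.

With a single item, the only decision is when to order, and the problem is solved. The best ratio is $2$ for deterministic policies and $e/(e-1)$ for randomized ones. With many items, the supplier must also decide what to order. Adding an item that is not yet urgent may save a later trip, but the purchase is wasted if new demand for the item arrives soon. A deterministic policy with ratio $3$ is known, and none can do better than $2.754$. To our knowledge, the only bounds for randomized policies are the inherited ones, $e/(e-1)$ and $3$.

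Two questions follow. How much can randomization save when there are many items? Does the choice of what to order make the problem harder even for a supplier who randomizes?

We start from a lower bound. No randomized policy has a ratio below $2$. A supplier who wants to avoid frequent trips must buy ahead in her first order. Buying ahead makes that order more expensive, so she must also postpone it.

We then give a policy with ratio below $2.311$. It has two parts. A \emph{scan} goes through the items in order of urgency and stops at random. It determines the contents of an order and a tentative date for the next one. An \emph{alarm} brings this date forward, again at random, when new requests become costly. Together, the two results reduce the gap between the bounds from $1.418$ to less than $0.311$. We do not determine the exact ratio.

\paragraph{Outline} Section \ref{sec:model} contains the model and the two bounds. Section \ref{sec:interpretation} explains the constant, and Section \ref{sec:extensions} gives separate guarantees for the components of cost. All proofs are in the Appendix.

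\paragraph{Related literature} The single-item problem is known as TCP acknowledgment. Its deterministic ratio is due to Dooly, Goldman, and Scott (2001), and its randomized ratio to Karlin, Kenyon, and Randall (2003) and Seiden (2000). Our alarm takes from Karlin, Kenyon, and Randall both the exponential form of the distribution and the idea of reacting to the waiting that one earlier order would have saved. They use one threshold for the whole input. Here, past orders change which waiting counts toward the alarm, so we draw fresh randomness after every order.

For many items, Brito, Koutsoupias, and Vaya (2012) obtain ratio $5$. Buchbinder et al.\ (2013) obtain ratio $3$ and a deterministic lower bound of $2.64$, which Bienkowski et al.\ (2014) raise to $2.754$. The policy of Buchbinder et al.\ is the closest to ours. It buys ahead the items that would soonest justify their own cost, and our notion of load is modeled on its dual constraints. Their lower bound and that of Bienkowski et al.\ repeat a game in which all requests arrive together and then expire at an unknown time. We use the same device, with a new argument for randomized policies.

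Joint replenishment is the two-level case of multi-level aggregation (Bienkowski et al., 2020). Ahmadian et al.\ (2026) obtain ratio $2D$ for $D$ levels. For aggregation on a line, Lu et al.\ (2026) place the randomized ratio between $e$ and $e+1$. Neither result improves the bounds for two levels.

\section{Model and results}\label{sec:model}

\subsection{Model}

There are finitely many items, and item $i$ costs $w_i\ge0$. An instance is a finite set of requests. Request $r$ specifies an item, an arrival time $a_r\ge0$, and a waiting cost $D_r\colon\mathbb R\to\mathbb R_+$. The function $D_r$ is continuous, nondecreasing, unbounded, and zero up to time $a_r$. It is \emph{linear} if it is proportional to $(t-a_r)^+$.

An \emph{order} for a set of items $J$ costs $1+\sum_{i\in J}w_i$, where the joint cost is normalized to $1$. An order at time $t$ serves all pending requests for these items, including those that arrive at $t$. Every request must be served, and serving $r$ at time $t$ adds $D_r(t)$ to the cost. The minimum total cost is $\OPT$.

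An online policy learns each request, with its waiting cost function, on arrival. A randomized policy with cost $\ALG$ is \emph{$\rho$-competitive} if $\E[\ALG]\le\rho\,\OPT$ on every instance. The instance is fixed before the policy's random draws.

\subsection{A lower bound}

\begin{proposition}\label{prop:lower}
No randomized policy is $\rho$-competitive for any $\rho<2$. This holds even if waiting costs are linear and the guarantee allows an additive constant that depends on the items.
\end{proposition}

The hard instance has one free item, which is urgent, and many cheap items, which become urgent one after another. To achieve ratio $2$ along this sequence, the supplier must buy about one unit of items per order, and at least half a unit on average in the first order. A first order of this size cannot be placed too early, because the need for it may disappear. The resulting wait costs at least another half unit. The first order thus brings the expected cost to $2$ at a time when the optimum is $1$.

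\subsection{The policy}

Fix a parameter $c\ge1$ and let
\[
\rho=1+c,\qquad \beta=1+\frac1c,
\]
\[
p(x)=\min\Big\{1,\frac{cx}{1+x}\Big\},\qquad F(y)=\min\big\{1,\,c(e^{y/\beta}-1)\big\}.
\]
The policy orders at times $t_1<t_2<\cdots$, and we set $t_0=-1$. \emph{Cycle $k$} is the interval $(t_k,t_{k+1}]$. It has a \emph{horizon} $h_k$, with $h_0=\infty$.

\begin{definition}[Scan]
At time $t_k$, $k\ge1$, consider the items with pending requests. For such an item $i$, let $\pi_i(t)$ be the sum of $D_r(t)$ over its pending requests. Its \emph{shortfall} and \emph{maturity} are
\[
x_i=(w_i-\pi_i(t_k))^+,\qquad m_i=\min\{t\ge t_k:\pi_i(t)\ge w_i\}.
\]
Go through the items in order of maturity. At item $i$, stop with probability $p(x_i)$, and otherwise add $i$ to the order and continue. If the scan stops at $i$, then $i$ and all later items are left out, and $h_k=m_i$. If it never stops, then $h_k=\infty$.
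\end{definition}

Items with zero shortfall come first and are always ordered. Hence $h_k>t_k$.

For an arrival time $s>t_k$ and $v\ge s$, let $Q_i(s)$ be the set of requests for $i$ that arrive by time $s$ and are not served by time $t_k$. The \emph{load} is
\[
\ell_k(s,v)=\sum_i\ell_{k,i}(s,v),\qquad
\ell_{k,i}(s,v)=\Big(\sum_{r\in Q_i(s)}\big(D_r(v)-D_r(s)\big)-w_i\Big)^+.
\]
It is the most that an order at $s$ would have saved by time $v$, net of item costs.

\begin{definition}[Alarm]
For $v\ge t_k$, define recursively
\begin{equation}\label{eq:S}
S_k(v)=\min\Big\{1,\ \min_{s}\,S_k(s)\big(1-F(\ell_k(s,v))\big)\Big\},
\end{equation}
where $s$ ranges over the arrival times in $(t_k,v)$. Draw $\xi_k$ uniformly from $(0,1)$. The alarm rings at the first time $v$ with $S_k(v)\le\xi_k$. The next order time $t_{k+1}$ is the earlier of the alarm and the horizon.
\end{definition}

All draws are independent. The function $S_k$ is continuous and nonincreasing, and $S_k(v)$ is known at time $v$.

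\begin{proposition}\label{prop:upper}
Let $\Omega\approx0.5671$ solve $\Omega e^\Omega=1$, and let $c=\Omega/(1-\Omega)$. The policy is $\rho$-competitive with $\rho=1/(1-\Omega)<2.311$.
\end{proposition}

The proof separates two kinds of orders. An order at the horizon is normally paid for by the waiting that the preceding scan avoided. This fails only if the optimal schedule orders before the items that were bought ahead mature. The scan limits the expected loss from that event to $1/c$.

An order at the alarm therefore has an effective price of $\beta=1+1/c$: the joint cost plus the possible loss on the preceding scan. The alarm balances this price against waiting. If the optimal schedule has not yet ordered in the cycle, its own waiting cost pays for the alarm. If it has ordered at $s$, then \eqref{eq:S} limits the load that accumulates after $s$.

\begin{remark}
The policy uses future waiting costs only to compute maturities. With linear costs, it needs only the current waiting cost of each item and its rate of growth.
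\end{remark}

\section{Interpretation}\label{sec:interpretation}

The parameter $c$ measures reluctance to buy ahead. With many cheap items, the scan stops at rate $c$ per unit of shortfall. Each unit of items then brings $c$ units of joint cost with it, which gives the ratio $1+c$.

A smaller $c$ lowers this ratio but raises the effective price $\beta$ of an unplanned order. The alarm must then be slower. It rings for certain by the time the load reaches $\beta\ln\beta$, and each optimal order is charged $(1+c)\beta\ln\beta$. The two charges agree when $\beta\ln\beta=1$, that is, when $\beta=1/\Omega$.

\section{Extensions}\label{sec:extensions}

A supplier may expect joint costs to be a small share of the optimum. The following result shows how she can use this information.

\begin{proposition}\label{prop:general}
Let $c\ge1$. If some schedule places $n$ orders and has item and waiting costs totaling $W$, then
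\[
\E[\ALG]\le(1+c)\,\big(W+n\,\beta\ln\beta\big).
\]
\end{proposition}

For $c=1$, the guarantee is $2W+(4\ln2)n$, so the ratio approaches $2$ as the share of joint costs vanishes. For $c=\Omega/(1-\Omega)\approx1.310$, we have $\beta=1/\Omega=e^\Omega$ and $\beta\ln\beta=1$. Thus Proposition \ref{prop:general} implies Proposition \ref{prop:upper}.

\section{Conclusion}

The randomized ratio of online joint replenishment is between $2$ and $2.311$, well above the single-item ratio and well below the deterministic one. The exact value remains open. Our scan starts afresh at every order, whereas the lower bound suggests keeping the horizon evenly spread over successive orders. Preserving such a spread while new requests arrive is a natural route to a better policy.

\appendix
\section{Proofs}

\subsection{Preliminaries}

Every order of the policy serves a request. At the horizon, the item at which the last scan stopped has zero shortfall. At an alarm, some load is positive, so again some item has zero shortfall. The number of orders is therefore at most the number of requests.

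Every request is served. Indeed, a request left pending by a scan makes the horizon finite, and a new request makes a load grow without bound, which drives $S_k$ to zero.

Fix the schedule in Proposition \ref{prop:general} and call it the \emph{benchmark}. Delete its orders that serve nothing, move each other order back to the last arrival that it serves, and merge simultaneous orders. Neither $n$ nor $W$ increases. So we may assume that it orders at $n$ distinct arrival times.

Let $s_k$ be the first benchmark order time strictly after $t_k$, or $\infty$ if there is none, and let $u_k=\min\{h_k,s_k\}$. If $u_k=\infty$, no requests remain and the policy has finished. We consider only the other cycles. Each is of exactly one kind:
\begin{itemize}
\item \emph{crossing}, if $t_{k+1}\ge s_k$;
\item \emph{interrupted}, if $t_{k+1}<u_k$;
\item \emph{regular}, if $t_{k+1}=h_k<s_k$.
\end{itemize}
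There are at most $n$ crossing cycles. Let $A$ be the number of interrupted cycles.

In the scan at $t_k$, item $i$ is \emph{ripe} if $x_i=0$. If $x_i>0$, it is \emph{safe} when $m_i\le s_k$ and \emph{exposed} when $m_i>s_k$. A \emph{batch} is the set of requests for one item that the policy serves in one order. It inherits the label of the item in that scan. For a batch $b$ with item cost $w$, on which the policy pays waiting cost $d$, define
\[
\chi_b=\begin{cases}cw+d&\text{if $b$ is ripe},\\ \rho w&\text{if $b$ is safe},\\ 2d&\text{if $b$ is exposed}.\end{cases}
\]

Finally, let $P_{k,i}$ be the set of requests for $i$ that are pending just before the order at $t_{k+1}$, and put
\[
z_{k,i}(v)=\Big(\sum_{r\in P_{k,i}}D_r(v)-w_i\Big)^+,\qquad
Z_{k,i}=z_{k,i}(u_k),\qquad Y_{k,i}=z_{k,i}(\min\{u_k,t_{k+1}\}).
\]
We write $z_k$, $Z_k$, and $Y_k$ for the sums over items. An item that the scan leaves out matures no earlier than the horizon. Hence
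\begin{equation}\label{eq:old}
\sum_{r\in P_{k,i}:\ a_r\le t_k}D_r(v)\le w_i\qquad\text{for all }v\le h_k.
\end{equation}

\subsection{Proof of Propositions \ref{prop:upper} and \ref{prop:general}}

The first lemma concerns the scan, the second compares batches with the benchmark, and the third concerns the alarm.

\begin{lemma}\label{lem:scan}
It holds that $\E[\ALG]\le\E\big[\sum_b\chi_b\big]+\beta\,(\E[A]+n)$.
\end{lemma}

\begin{proof}
For all $x\ge0$,
\begin{equation}\label{eq:p}
p(x)\big(1-(c-1)x\big)^+=cx\,(1-p(x)),\qquad x\,(1-p(x))\le p(x)/c.
\end{equation}
If $p(x)=1$, then $(c-1)x\ge1$ and both statements are immediate. Otherwise they follow from $1-p(x)=(1-(c-1)x)/(1+x)$ and $c\ge1$. The label and shortfall of an item are determined before the scan draws for it, so we can apply \eqref{eq:p} conditionally at each draw.

Let $X_{\rm safe}$ and $X_{\rm exp}$ be the total shortfalls of the safe and exposed batches.

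\emph{Step 1: Regular cycles.} The scan that opens a regular cycle stops at a safe item, say with shortfall $x$ and cost $w\ge x$. The order that ends the cycle serves a ripe batch of this item, and different cycles give different batches. Moreover,
\[
1\le(1-(c-1)x)^++(c-1)w.
\]
By \eqref{eq:p}, the sum of $(1-(c-1)x)^+$ over all stops at safe items has expectation $c\,\E[X_{\rm safe}]$. So the expected number of regular cycles is at most
\[
\E\Big[cX_{\rm safe}+(c-1)\sum_{b\text{ ripe}}w_b\Big],
\]
where $w_b$ is the item cost of $b$.

\emph{Step 2: Exposed batches.} By \eqref{eq:p}, $\E[X_{\rm exp}]$ is at most $1/c$ times the expected number of scans that stop at an exposed item. Such a scan has $h_k>s_k$, so its cycle is interrupted or crossing. Hence $\E[X_{\rm exp}]\le(\E[A]+n)/c$.

\emph{Step 3: Total cost.} Assign the terms in Step 1 to their batches, together with item and waiting costs. A ripe batch receives $w+d+(c-1)w=\chi_b$. A safe batch has $d=w-x$ and receives $w+d+cx\le\rho w=\chi_b$. An exposed batch receives $w+d=\chi_b+x$. The cycles that are not regular contribute at most $A+n$ in joint costs. Step 2 completes the proof.
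\end{proof}

For a benchmark order time $s$, let $L_s=\ell_k(s,t_{k+1})$, where $k$ is the cycle that contains $s$.

\begin{lemma}\label{lem:batch}
For every realization of the draws,
\[
\sum_b\chi_b\le\rho W-\sum_k(\rho Z_k-Y_k)+\sum_sL_s.
\]
\end{lemma}

\begin{proof}
Fix a batch $b$ of item $i$, served at time $t=t_{K+1}$, and write $w=w_i$. Let $t^-$ be the policy's previous order time for $i$, or $t_0$ if there is none. All requests of $b$ arrive in $(t^-,t]$.

Let $N$ be the number of benchmark orders in $(t^-,t]$ that contain $i$. Let $M$ be the benchmark's waiting cost on the requests of $b$. Let $Z$ be the sum of $Z_{k,i}$ over the cycles in $(t^-,t]$, and put $Y=Y_{K,i}$ and $g=(d-w)^+$. We prove that
\begin{equation}\label{eq:batch}
\chi_b\le\rho(wN+M-Z)+Y+\sum_s\ell_{K,i}(s,t),
\end{equation}
where $s$ ranges over the benchmark order times in cycle $K$. Summing over batches gives the lemma, because the terms $wN+M$ sum to at most $W$.

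\emph{Claim 1: $M\ge Z$.} By \eqref{eq:old}, $Z_{k,i}$ is at most the waiting cost at time $u_k$ of the requests of $b$ that arrive in cycle $k$. The benchmark serves none of them before $s_k\ge u_k$, so it pays at least this amount. Different cycles use different requests.

\emph{Claim 2: if $N=0$, then $M\ge d$. If, in addition, $Z>0$ or $b$ is not exposed, then $M\ge w+Z$.} When $N=0$, the benchmark serves no request of $b$ before $s_{K+1}>t$. This gives $M\ge d$, and also $M\ge w$ when $b$ is ripe or safe. If $Z>0$, take the first cycle $k$ in $(t^-,t]$ with $Z_{k,i}>0$. The requests of $b$ that arrive by $t_{k+1}$ have waiting cost $w+Z_{k,i}$ at time $u_k\le s_{K+1}$, and the benchmark pays it. The later cycles contribute as in Claim 1.

\emph{Case 1: $g=0$, or cycle $K$ is not crossing.} Then $g=Y$. Since $\rho\ge2$, every batch satisfies $\chi_b\le\rho w+g$. By the two claims, $wN+M-Z\ge w$ unless $N=Z=0$ and $b$ is exposed. In that remaining case, $\chi_b=2d\le\rho M$. So \eqref{eq:batch} holds.

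\emph{Case 2: $g>0$ and cycle $K$ is crossing.} Then $b$ is ripe, and $u_K=s_K\le t$, so $Z_{K,i}=Y$. Every earlier cycle $k$ has $u_k\le s_K\le h_K$. Applying \eqref{eq:old} to cycle $K$ shows that $Z_{k,i}=0$ for the earlier cycles in $(t^-,t]$. Therefore $Z=Y$ and $\rho Z-Y=cY$. We also have $Y\le g$ and, by Claim 1, $Y\le M$.

If $N=0$, then $\chi_b=\rho d-cg\le\rho M-cY$, as required.

Suppose $N\ge1$. Any waiting in $d$ that the benchmark does not pay accrues after a benchmark order for $i$ at some $s\in(t^-,t]$, on requests that arrived by $s$. For $s\le t_K$, this waiting is at most $w$ by \eqref{eq:old}. For $s>t_K$, it is at most $w+\ell_{K,i}(s,t)$. Hence
\[
\chi_b=cw+d\le\rho wN+M+\sum_s\ell_{K,i}(s,t).
\]
Since $M\le\rho M-cY$, we obtain \eqref{eq:batch}.
\end{proof}

\begin{lemma}\label{lem:alarm}
Condition on the history up to the start of cycle $k$, including its horizon. Then:
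\begin{enumerate}
\item $\E[\rho Z_k-Y_k]\ge\beta\Pr(t_{k+1}<u_k)$;
\item for every arrival time $s>t_k$,
\[
\E\big[\ell_k(s,t_{k+1})\one\{t_{k+1}\ge s\}\big]\le(\rho\beta\ln\beta-\beta)\Pr(t_{k+1}\ge s).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $k$ from $S$, $\ell$, and $z$. The first two are now deterministic, and $z$ is one of finitely many functions. We have $\Pr(t_{k+1}>v)=S(v)$ for $t_k\le v<h_k$, and $\Pr(t_{k+1}\ge s)\ge S(s)$ for $t_k<s\le h_k$.

\emph{Part 1.} Reparametrize time by $v\mapsto v+\sum_rD_r(v)$, so that all functions involved are Lipschitz. Primes denote derivatives in $v$, and the following statements hold for almost every $v\in(t_k,u_k)$.

If $s<v$ is an arrival time in $(t_k,t_{k+1}]$, then $z'(v)\ge\ell'(s,v)$. To see this, fix an item. Where $\ell_{k,i}(s,v)=0$, its derivative vanishes. Where it is positive, $z_{k,i}(v)$ is positive too and sums over a larger set of requests.

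If $S(v)=1$, then $S'(v)=0$. Otherwise choose $s$ attaining the minimum in \eqref{eq:S}. The derivative of $S$ equals that of the attaining term. We have $\beta\,dF/dy=c+F$ where $F<1$, and $F$ is constant afterwards. Therefore
\begin{align*}
-\beta S'(v)&\le S(s)\big(c+F(\ell(s,v))\big)\,\ell'(s,v)\\
&=\big(\rho S(s)-S(v)\big)\,\ell'(s,v)\\
&\le\E\big[\rho\one\{t_{k+1}\ge s\}-\one\{t_{k+1}>v\}\big]\,\ell'(s,v)\\
&\le\E\big[(\rho-\one\{t_{k+1}>v\})\,z'(v)\big].
\end{align*}
Integrate over $(t_k,u_k)$, using $z(t_k)=0$ from \eqref{eq:old}. We obtain $\beta(1-S(u_k))\le\E[\rho Z_k-Y_k]$. Finally, $\Pr(t_{k+1}<u_k)\le1-S(u_k)$.

\emph{Part 2.} Both sides vanish if $s>h_k$, so let $s\le h_k$. For $y>0$, let $v_y$ be the first time at which $\ell(s,\cdot)=y$. The event that $t_{k+1}\ge s$ and $\ell(s,t_{k+1})>y$ implies $t_{k+1}>v_y$. By \eqref{eq:S}, its probability is at most
\[
S(v_y)\le S(s)(1-F(y))\le\Pr(t_{k+1}\ge s)(1-F(y)).
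\]
The function $F$ reaches $1$ at $y=\beta\ln\beta$, and $\int_0^\infty(1-F(y))\,dy=\rho\beta\ln\beta-\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:general}]
The number of cycles is bounded, so we can sum Lemma \ref{lem:alarm} over them. Part 1 gives $\E[\sum_k(\rho Z_k-Y_k)]\ge\beta\,\E[A]$. Each benchmark order time lies in exactly one cycle, so Part 2 gives $\E[L_s]\le\rho\beta\ln\beta-\beta$. By Lemmas \ref{lem:scan} and \ref{lem:batch},
\begin{align*}
\E[\ALG]&\le\rho W-\beta\,\E[A]+n(\rho\beta\ln\beta-\beta)+\beta(\E[A]+n)\\
&=\rho\,(W+n\beta\ln\beta).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}

The notation in this subsection is independent of the preceding one. Fix an integer $n\ge4$, let $\delta=1/n$, and take $R$ sufficiently large in terms of $n$. There are items $0,1,\dots,n^2$, with $w_0=0$ and $w_j=\delta$ for $j\ge1$.

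A \emph{phase} releases one request for each item at time $0$. The request for item $j$ has linear waiting cost with rate $R^{-2j}$. Put $T_j=R^{2j+1}$. The possible \emph{stopping dates} $T$ and their \emph{values} $V(T)$ are
\[
V(T)=T\quad\text{for }T\in[\delta,1],\qquad V(T_j)=1+j\delta\quad\text{for }0\le j\le n^2.
\]
For a random schedule, let $C(T)$ be the ordering and waiting cost accumulated by time $T$.

\begin{lemma}\label{lem:phase}
There are numbers $\varepsilon_n\to0$ such that every random schedule has a stopping date $T$ with $\E[C(T)]\ge(2-\varepsilon_n)V(T)$.
\end{lemma}

\begin{proof}
We may assume that $\E[C(T)]\le2V(T)$ at every stopping date. We show that $\E[C(T_0)]\ge2-o(1)$. All error terms depend only on $n$.

\emph{Step 1: Timely schedules.} If item $j$ is unserved at $T_j$, then $C(T_j)\ge R$. The probability that this happens for some $j$ is at most $2(n+1)(n^2+1)/R$. For large $R$, this probability is at most $\delta$, and conditioning on the complementary event gives
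\begin{equation}\label{eq:timely}
\E[C(T_j)]\le2(1+j\delta)+\delta,\qquad \E[C(\sigma)]\le2\sigma+3\delta\quad\text{for }\sigma\in[0,1].
\end{equation}
For $\sigma<\delta$, we used $C(\sigma)\le C(\delta)$. From now on we work under this conditioning.

Let $\theta\le T_0$ be the time of the first order, and let $P=\E[\theta]$. Since $C(T_0)\ge\theta+1$, we have $P\le2$. Let $x_k$ be $\delta$ times the largest $j$ such that the first $k$ orders together contain items $1,\dots,j$. After the last order, set $x_k=n$. If $k$ is the first index with $x_k\ge j\delta$, then
\begin{equation}\label{eq:cost}
C(T_j)\ge\theta+k+x_k.
\end{equation}

Let $\nu$ be the sum of the laws of $x_1,x_2,\dots$, and define its quantile function by $X(q)=\min\{y:\nu([0,y])>q\}$ for $q\ge0$. The measure $\nu$ has infinite mass at $n$, so $X\le n$. Among measures of a given mass that are dominated by $\nu$, the first moment is smallest when the mass is placed as low as possible. We use this fact in each of the remaining steps.

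\emph{Step 2: The schedule must buy ahead.} Suppose $y=X(q)<n$, and apply \eqref{eq:cost} with $j\delta=y+\delta$. The index $k$ satisfies $\E[k-1]=\nu([0,y])>q$. The law of $x_k$ is dominated by the restriction of $\nu$ to $(y,n]$, so $\E[x_k]\ge\int_q^{q+1}X$. By \eqref{eq:timely},
\begin{equation}\label{eq:quantile}
P+1+q+\int_q^{q+1}X\le2+2X(q)+3\delta.
\end{equation}
Define $\Delta(q)=\big(q+P-\tfrac12-3\delta-X(q)\big)^+$. Inequality \eqref{eq:quantile} gives
\[
\Delta(q)\le\frac12\int_q^{q+1}\Delta.
\]
This also holds when $X(q)=n$ and $q\le n/2$, because then $\Delta(q)=0$. We always have $\Delta(q)\le q+2$. Iterating $m=\lfloor n/2\rfloor$ times gives $\Delta\le2^{-m}(m+3)$ on $[0,1]$. Thus
\begin{equation}\label{eq:ahead}
X(q)\ge q-\eta\quad\text{on }[0,1],\qquad \eta:=\big(\tfrac12-P\big)^++3\delta+2^{-m}(m+3).
\end{equation}
For large $n$, we have $\eta<1$.

\emph{Step 3: The schedule must wait.} Let $G(\sigma)=\Pr(\theta\le\sigma)$. The waiting cost of item $0$ and the cost of the first order give
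\[
\E[C(\sigma)]\ge\int_0^\sigma(1-G)+G(\sigma)+\int_0^{G(\sigma)}X.
\]
By \eqref{eq:timely} and \eqref{eq:ahead}, for all $\sigma\in[0,1]$,
\[
(1-\eta)G(\sigma)+\tfrac12G(\sigma)^2\le\sigma+3\delta+\int_0^\sigma G.
\]
Let $\kappa$ be the maximum of $G(\sigma)/(\sigma+3\delta)$ on $[0,1]$, which exists because $G$ is upper semicontinuous. At a maximizer, with $\zeta=\sigma+3\delta$, we get
\[
(1-\eta)\kappa\zeta+\tfrac12\kappa^2\zeta^2\le\zeta+\tfrac12\kappa\zeta^2.
\]
If $\kappa>1$, this implies $(1-\eta)\kappa\le1$. So $\kappa\le1/(1-\eta)$ in every case, and
\[
P\ge\int_0^1\Big(1-\frac{\sigma+3\delta}{1-\eta}\Big)^+d\sigma\ge\frac{1-\eta}{2}-3\delta.
\]
Substituting the definition of $\eta$ gives $\tfrac12-P\le\tfrac12(\tfrac12-P)^++o(1)$. Therefore $P\ge\tfrac12-o(1)$ and $\eta=o(1)$.

\emph{Step 4: The cost at $T_0$.} By \eqref{eq:cost} and \eqref{eq:ahead},
\[
\E[C(T_0)]\ge P+1+\int_0^1X\ge2-o(1).
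\]
The conditioning event has probability at least $1-\delta$, so the same estimate holds unconditionally.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Fix a randomized policy. We build an instance of $N$ successive phases. In phase $l$, all waiting rates are multiplied by $H^l$, for a large $H$. Measured in time units of $H^{-l}$ from its start, it is a copy of the phase above.

Given the preceding phases, consider the policy's random schedule after phase $l$ is released, assuming no further arrivals. Lemma \ref{lem:phase} gives a stopping date $T^{(l)}$, with value $V_l\ge\delta$. End the phase at local time $(1+\delta)T^{(l)}$ and release the next one. This choice depends only on the distribution of the schedule, so the instance does not depend on the policy's draws. Because the policy is online, later phases do not affect its behavior up to $T^{(l)}$. Counting only the orders and the requests of each phase, we obtain
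\[
\E[\ALG]\ge(2-\varepsilon_n)\sum_{l=1}^NV_l.
\]

Consider the following offline schedule. If $T^{(l)}\le1$, it places no order in phase $l$. If $T^{(l)}=T_j$, it orders items $0,\dots,j$ at the start of the phase. For $R\ge n^3$, its cost during the phase, on the requests of that phase, is at most $(1+\delta)^2V_l$.

Requests left over from phase $l$ have total rate at most $(n^2+1)H^l$. All later phases together last at most $2T_{n^2}H^{-l}/(H-1)$. For large $H$, the further waiting cost of these requests is at most $\delta^2\le\delta V_l$. A final order of cost $n+1$ serves everything that remains. Hence
\[
\OPT\le\big((1+\delta)^2+\delta\big)\sum_{l=1}^NV_l+n+1.
\]
For fixed $n$, we have $\sum_lV_l\ge N\delta\to\infty$ as $N\to\infty$, so additive constants are negligible. Letting $n\to\infty$ completes the proof.
\end{proof}

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}}
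\item Ahmadian, S., S. Chawla, R. Kumar, M. Purohit, and S. Zhang (2026), ``Multi-level aggregation via dual fitting: An $O(D)$-competitive algorithm.'' arXiv:2608.04258.
\item Bienkowski, M., M. B\"ohm, J. Byrka, M. Chrobak, C. D\"urr, L. Folwarczn\'y, \L. Je\.z, J. Sgall, N. K. Thang, and P. Vesel\'y (2020), ``Online algorithms for multilevel aggregation.'' \emph{Operations Research}, 68.
\item Bienkowski, M., J. Byrka, M. Chrobak, \L. Je\.z, D. Nogneng, and J. Sgall (2014), ``Better approximation bounds for the joint replenishment problem.'' \emph{Proceedings of SODA}.
\item Brito, C. F., E. Koutsoupias, and S. Vaya (2012), ``Competitive analysis of organization networks or multicast acknowledgment: How much to wait?'' \emph{Algorithmica}, 64.
\item Buchbinder, N., T. Kimbrel, R. Levi, K. Makarychev, and M. Sviridenko (2013), ``Online make-to-order joint replenishment model: Primal-dual competitive algorithms.'' \emph{Operations Research}, 61.
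\item Dooly, D. R., S. A. Goldman, and S. D. Scott (2001), ``On-line analysis of the TCP acknowledgment delay problem.'' \emph{Journal of the ACM}, 48.
\item Karlin, A. R., C. Kenyon, and D. Randall (2003), ``Dynamic TCP acknowledgment and other stories about $e/(e-1)$.'' \emph{Algorithmica}, 36.
\item Lu, T., R. Ren, S. Liu, and K. Tang (2026), ``Learning-augmented and randomized algorithms for line aggregation with delays.'' arXiv:2607.27807.
\item Seiden, S. S. (2000), ``A guessing game and randomized online algorithms.'' \emph{Proceedings of STOC}.
\end{list}

\end{document}
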